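# A short proof of the classification of quadratically superintegrable systems on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskaloyannis and Ypsilantis divided the two-dimensional superintegrable systems with quadratic integrals into six classes. We give a short local proof that needs no nondegeneracy assumption on the potential and does not use Koenigs' classification. The Gauss curvature satisfies the same linear system as the potential, with one integer changed. One compatibility identity then shows that either Koenigs' dual metric has constant curvature or there is a linear integral. The six classes are read off from the roots of a cubic, and the Casimir relation of the Poisson algebra is a 3×3 Gram determinant.

## 1. The theorem

As in [DY], the classification is local and over $\mathbb C$. Functions are analytic, and we work near a generic point. In null coordinates the metric is $g\,dx\,dy$ and, with $p=p_x$ and $q=p_y$,

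$$H=\frac{pq+w(x,y)}{g(x,y)},\qquad V=\frac wg .$$

A *quadratic integral* is a quadratic form in $p,q$, plus a function of $x,y$, that Poisson commutes with $H$. Its *symbol* is the pair $(X,Y)$ of coefficients of $p^2$ and $q^2$. A *linear integral* is a nonzero, locally defined linear form in $p,q$ that commutes with $H$.

We call $(H,A,B)$ a *superintegrable triple* if $A,B$ are quadratic integrals and $1,H,A,B$ are linearly independent. This is weaker than functional independence. Two triples are *equivalent* if they differ by a change of null coordinates, an invertible linear change of $(A,B)$, and the addition of multiples of $1$ and $H$ to $A$ and $B$.

Put $s=x+y$ and $t=x-y$. In each class below, $g\ne0$ and $w$ are any two functions of the form $u$, each with its own constants $\kappa,\lambda,\mu,\nu$.

| Class | Symbol of $A$ | Symbol of $B$ | $u$ | $Q(z_1,z_2)$ |
|---|---|---|---|---|
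| I₁ | $(1,1)$ | $(x,y)$ | $\kappa s+\lambda(4s^2-t^2)+\mu/t^2+\nu$ | $z_1^3$ |
| I₂ | $(1,1)$ | $(x^2,y^2)$ | $\kappa/s^2+\lambda(s^2-t^2)+\mu/t^2+\nu$ | $4z_1^2z_2$ |
| I₃ | $(1,1)$ | $(4\cosh^2x,\,4\cosh^2y)$ | $\dfrac{\kappa+\lambda\cosh s}{\sinh^2s}+\dfrac{\mu+\nu\cosh t}{\sinh^2t}$ | $4z_1z_2(z_2-4z_1)$ |
| II₁ | $(1,0)$ | $(1,1)$ | $\kappa xy+\lambda x+\mu y+\nu$ | $0$ |
| II₂ | $(1,0)$ | $(x,y)$ | $\kappa(x+3y)/\sqrt y+\lambda s+\mu/\sqrt y+\nu$ | $z_1^3$ |
| II₃ | $(1,0)$ | $(x^2,y^2)$ | $\kappa x/y^3+\lambda xy+\mu/y^2+\nu$ | $4z_1^2z_2$ |

These are the classes of [DY], with the constants rescaled in I₃. The integrals are written out at the end of Section 4.

**Theorem.**

**(a)** *A superintegrable triple whose Hamiltonian has no linear integral is equivalent to a triple in exactly one of the six classes.*

**(b)** *If the Hamiltonian of a superintegrable triple has a linear integral, then either $H=pq+V(y)$ in suitable coordinates, or $A$ and $B$ can be chosen anew so that the triple is equivalent to one in the table.*

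**(c)** *Conversely, every entry of the table is a superintegrable triple. For $C=\{A,B\}$ there are constant symmetric 3×3 matrices $M_i$ with*

$$C^2=\Phi(H,A,B):=\det(M_0+HM_1+AM_2+BM_3).$$

*The part of $\Phi$ that is cubic in $A,B$ is $4Q(A,B)$. Except in class II₁ with $g,w$ constant, where $C=0$, the functions $H,A,B$ are functionally independent and generate the quadratic algebra*

$$\{A,C\}=\tfrac12\Phi_B,\qquad \{B,C\}=-\tfrac12\Phi_A .$$

Parts (a) and (c) contain the main theorem of [DY], whose Section 3 also assumes that there is no linear integral. Part (b) covers the remaining systems. Its exceptional family is superintegrable for every function $V(y)$, with symbols $(1,0)$ and $(x,0)$; it is the system E15 of [KKPM].

### Previous proofs

Koenigs [Ko] treated $V=0$ by complex function theory and found the duality used below. Ochiai and Oshima [OO] solved the same functional equation in a different setting.

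The proof in [DY] starts from the assertion that $C^2$ is a cubic polynomial in $H,A,B$. The argument for this in their appendix is incomplete. It does not use the absence of linear integrals, and the assertion is false without that hypothesis (see the last remark in Section 5).

The simplest complete route I know is that of Kalnins, Kress, Miller and Post, which proceeds by the number of parameters in the potential. For nondegenerate (three-parameter) potentials, [KKM] proves that the algebra closes and derives a Liouville equation, which is our condition $\Theta=\mathrm{const}$. See also [Kre] for the six Stäckel classes and [KSV] for a tensorial treatment. One-parameter potentials need a separate analysis [KKMP], and the zero-parameter case is there deduced from Koenigs' classification.

For geodesic flows, Kruglikov [Kru] gives invariant criteria by prolongation and refers to Koenigs for the normal forms. Valent [Va] gives a direct proof of Koenigs' result for surfaces of revolution and studies Riemannian Liouville metrics case by case.

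### What is new

The list is known; the contribution is the proof. I have not found the following three steps in the literature.

1. One identity, (8), treats the potential and the curvature together. Its case $m=2$ is the known compatibility condition for potentials [KKMP].
2. An explicit Killing field (Proposition 3) replaces the division by number of parameters and the appeal to Koenigs. His case $V=0$ is proved along with the rest.
3. One Gram determinant proves that the Poisson algebra closes in all six classes.

The only geometric facts we quote are standard. A Killing field is determined by its 1-jet at a point, and a surface of constant curvature has locally a three-dimensional space of Killing fields.

## 2. Darboux's equation

This section is classical. Any candidate for a quadratic integral can be written uniquely as

$$I=Xp^2+Yq^2-\beta_1H+\beta_0,$$

with coefficients depending on $x,y$. The level $H=E$ is given by $pq=u$, where $u=Eg-w$. On it the Hamiltonian vector field is proportional to $q\partial_x+p\partial_y+u_x\partial_p+u_y\partial_q$. With $\beta=E\beta_1-\beta_0$, this field sends $I$ to

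$$X_yp^3+Y_xq^3+(2Xu_x+X_xu-\beta_y)p+(2Yu_y+Y_yu-\beta_x)q .$$

Since $q=u/p$, the four coefficients must vanish separately. So $I$ is an integral exactly when $X=X(x)$, $Y=Y(y)$, and both $(u,\beta)=(g,\beta_1)$ and $(u,\beta)=(w,\beta_0)$ satisfy

$$\beta_x=2Yu_y+Y'u,\qquad \beta_y=2Xu_x+X'u. \tag{1}$$

Thus the symbol determines the integral modulo $1$ and $H$. Moreover, $(X(x),Y(y))$ is a symbol exactly when $u=g$ and $u=w$ satisfy

$$2Xu_{xx}+3X'u_x+X''u=2Yu_{yy}+3Y'u_y+Y''u. \tag{2}$$

A change $x\mapsto\tilde x(x)$ multiplies $X$ by $\tilde x'^2$. Hence a nonzero $X$ can be made equal to $1$, or to any other nonzero function. The same holds for $Y$.

Suppose the symbols of $A$ and $B$ both have $Y=0$. Normalize them to $(1,0)$ and $(X,0)$, with $X'\ne0$. Then (2) gives $u_{xx}=0$ and $3X'u_x+X''u=0$, so $g$ and $w$ are $X'^{-1/3}$ times functions of $y$. In suitable coordinates $H=pq+V(y)$, and $p$ is a linear integral. The case where both symbols have $X=0$ is symmetric.

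Otherwise some combination of $A$ and $B$ has $XY\ne0$. We may then assume that the symbols are $(1,1)$ and $(X,Y)$, and call this *Liouville form*. Put

$$h=X(x)-Y(y),$$

which is nonzero because the symbols are independent. With the Euclidean $\nabla$, $\Delta$ and dot product in $(x,y)$, equation (2) for the two symbols becomes

$$u_{xx}=u_{yy},\qquad h\,\Delta u+3\nabla h\cdot\nabla u+u\,\Delta h=0,\qquad\text{where } h_{xy}=0. \tag{3}$$

## 3. The dual curvature is constant

Assume Liouville form, and put

$$a=\log g,\quad b=\log h,\quad \rho=a_{xy},\quad \sigma=\tfrac12(b_{xx}-b_{yy}),\quad R=\rho/g,\quad \Theta=\sigma/h .$$

Up to constant factors, $R$ and $\Theta$ are the Gauss curvatures of $g\,dx\,dy$ and of the *dual metric* $h(dx^2-dy^2)$. Explicitly,

$$2h^3\Theta=2h^2\sigma=h(X''+Y'')-X'^2+Y'^2. \tag{4}$$

The equations in the next lemma are known in other forms [Ko, KKMP, Kru]. What matters here is their common shape.

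**Lemma 1.** *Let $(U,m)$ be $(V,2)$ or $(R,4)$, and put $n=m+1$. Then*

$$U_{xx}+ma_xU_x=U_{yy}+ma_yU_y=-\tfrac n2\,\nabla b\cdot\nabla U. \tag{5}$$

*Moreover,*

$$\Theta_{xy}=-2(b_x\Theta_y+b_y\Theta_x),\qquad \operatorname{div}(g^5h^4\nabla\Theta)=0. \tag{6}$$

*Proof.* For $V$, substitute $u=gV$ in (3) and use (3) for $u=g$.

For $R$, let $\tau=g_{xx}/g=g_{yy}/g$. Differentiating $\tau=a_{yy}+a_y^2$ gives

$$\tau_x=\rho_y+2a_y\rho=gR_y+3g_yR. \tag{7}$$

Likewise $\tau_y=gR_x+3g_xR$. Equating the mixed derivatives of $\tau$ gives

$$R_{xx}+4a_xR_x=R_{yy}+4a_yR_y=:T.$$

After adding a common constant to $X$ and $Y$, we may assume $XY\ne0$. The same identity then holds in the coordinates in which the second symbol is $(1,1)$. There $\partial_x,\partial_y,g$ are replaced by $\sqrt X\,\partial_x,\ \sqrt Y\,\partial_y,\ g\sqrt{XY}$, and $R$ is unchanged. So the identity reads

$$XT+\tfrac52X'R_x=YT+\tfrac52Y'R_y ,$$

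which completes (5).

The argument for $R$ used only (3) with $u=g$. The orthogonal change of coordinates $(x,y)\mapsto(s,t)/\sqrt2$ preserves that system and exchanges the roles of $g$ and $h$. This is Koenigs' duality. Hence $\Theta$ satisfies (5) in the new coordinates, with $m=4$ and with $a,b$ exchanged. The difference and the sum of these two equations are (6). ∎

**Lemma 2.** $\nabla\Theta\cdot\nabla V=\nabla\Theta\cdot\nabla R=0$.

*Proof.* We show that every solution of (5), with $n=m+1$, satisfies

$$m(m-2)\,g\,(R_yU_x-R_xU_y)+(m+1)(m+3)\,h\,\nabla\Theta\cdot\nabla U=0. \tag{8}$$

This suffices, because the first term vanishes both when $m=2$ and when $U=R$.

Write (5) as

$$U_{xx}=\theta_xU_x+\eta U_y,\qquad U_{yy}=\xi U_x+\theta_yU_y,$$

where $\theta=-ma-\frac n2b$, $\xi=-\frac n2b_x$ and $\eta=-\frac n2b_y$. With $\omega=\theta_{xy}+\xi\eta$, differentiation gives

$$\begin{aligned}
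U_{xxy}&=\theta_xU_{xy}+\omega U_x+(\eta_y+\eta\theta_y)U_y,\\
U_{xyy}&=\theta_yU_{xy}+\omega U_y+(\xi_x+\xi\theta_x)U_x.
\end{aligned}$$

In $(U_{xxy})_y-(U_{xyy})_x=0$ the terms in $U_{xy}$ cancel. What remains is $JU_x-\tilde JU_y=0$, where $\tilde J$ is $J$ with $x$ and $y$ interchanged, and

$$\begin{aligned}
J&=\omega_y-\theta_y\theta_{xy}+\xi\eta_y-(\xi_x+\xi\theta_x)_x\\
&=-m(\rho_y+ma_y\rho)+n(\sigma_x-nb_x\sigma)-\tfrac{mn}2(\nabla a\cdot\nabla b)_x .
\end{aligned}$$

By (3), $3\nabla a\cdot\nabla b=-2\tau-\Delta h/h$. By (4), $(\Delta h/h)_x=h^{-2}(2h^2\sigma)_x$. Together with (7), these give

$$-\tfrac32(\nabla a\cdot\nabla b)_x=(\rho_y+2a_y\rho)+(\sigma_x+2b_x\sigma).$$

Substituting, and using $n=m+1$, we obtain

$$\begin{aligned}
3J&=m(m-2)(\rho_y-a_y\rho)+n(m+3)(\sigma_x-b_x\sigma)\\
&=m(m-2)\,gR_y+n(m+3)\,h\Theta_x .
\end{aligned}$$

Interchanging $x$ and $y$ fixes $\rho$ and changes the sign of $\sigma$. Hence $3\tilde J=m(m-2)gR_x-n(m+3)h\Theta_y$, and (8) follows. ∎

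**Proposition 3.** *If $\Theta$ is not constant, then $H$ has a linear integral.*

*Proof.* The function $kp+lq$ is an integral exactly when $k\partial_x+l\partial_y$ is a Killing field preserving $V$, that is,

$$k_y=l_x=0,\qquad (gk)_x+(gl)_y=0,\qquad kV_x+lV_y=0. \tag{9}$$

If $V$ and $R$ are both constant, such a field exists. Otherwise take $(U,m)=(V,2)$ if $V$ is not constant, and $(U,m)=(R,4)$ if it is.

By Lemma 2, $(\Theta_x,\Theta_y)=\Lambda\,(-U_y,U_x)$ for some function $\Lambda\neq0$. Define $\psi$ and $f$ by

$$\Lambda=g^mh^{-4}e^{(m+5)\psi},\qquad f=g^me^{n\psi}.$$

We claim that $(k,l)=(fU_y,-fU_x)$ satisfies (9). The last equation in (9) is clear.

Put $D=\nabla b\cdot\nabla U$. Insert $\Theta_{xy}=(\Lambda U_x)_x$ in the first equation of (6), divide by $\Lambda$, and use (5):

$$-\tfrac n2D-4b_xU_x+(m+5)\psi_xU_x=-2b_xU_x+2b_yU_y .$$

Since $n+4=m+5$, this says $\psi_xU_x=D/2$. Using $\Theta_{xy}=-(\Lambda U_y)_y$ instead gives $\psi_yU_y=D/2$. Therefore, by (5),

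$$(fU_x)_x=f\left(-\tfrac n2D+n\psi_xU_x\right)=0,$$

and likewise $(fU_y)_y=0$. Thus $k_y=l_x=0$.

Finally, $g^5h^4\Lambda=(ge^\psi)^{m+5}$. So the second equation of (6) says that $ge^\psi$ is constant along the level curves of $U$. The same then holds for $gf=(ge^\psi)^n$, which gives $(gk)_x+(gl)_y=0$. ∎

So $\Theta$ is constant under the hypothesis of (a). The next lemma reduces (b) to the same situation. The eigenvector device in its proof is also used in [MS].

**Lemma 4.** *Suppose the Hamiltonian of a superintegrable triple has a linear integral $K$. Then either $H=pq+V(y)$ in suitable coordinates, or $H$ belongs to a triple in Liouville form with $\Theta=0$.*

*Proof.* By (9) we may normalize $K$ to $p$ or to $p+q$. In the first case $g$ and $w$ depend only on $y$, and a change of $y$ makes $g=1$.

In the second case $g$ and $w$ depend only on $t$, and $K^2$ has symbol $(1,1)$. Consider the space of all $h$ satisfying (3) for both $u=g$ and $u=w$. It is nonzero by superintegrability. It is finite-dimensional, because (3) expresses all third derivatives of $h$ through lower ones. It is invariant under $\partial_x+\partial_y$, so it contains an eigenvector $h=e^{cs}h_0(t)$. For this $h$ we have $b_{xx}=b_{yy}$, so $\Theta=0$. ∎

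## 4. The six classes

Assume now that $\Theta$ is constant. If $X$ and $Y$ are both constant, the symbols span the same space as $(1,0)$ and $(1,1)$. This is class II₁.

Otherwise, interchanging $x$ and $y$ if necessary, assume $X'\neq0$. Write $X'^2=P(X)$, so that $2X''=P'(X)$. Fix $y$ and put $r=z-Y(y)$. Then (4) is a first-order linear equation for $P(z)$:

$$\tfrac12rP'-P+Y''r+Y'^2=2\Theta r^3 .$$

Its general solution is $P=Y'^2+2Y''r+cr^2+4\Theta r^3$. Hence $P$ is a nonzero polynomial of degree at most three, and

$$X'^2=P(X),\qquad Y'^2=P(Y),\qquad 2Y''=P'(Y). \tag{10}$$

Let $Q(z_1,z_2)=z_1^3P(z_2/z_1)$. In terms of the two symbols $(X_1,Y_1)$ and $(X_2,Y_2)$, the first two equations of (10) read

$$(X_1X_2'-X_2X_1')^2=Q(X_1,X_2),\qquad (Y_1Y_2'-Y_2Y_1')^2=Q(Y_1,Y_2). \tag{11}$$

In this form they hold in all null coordinates. A linear change $L$ of $(A,B)$ replaces $Q$ by $(\det L)^2\,Q\circ L^{-1}$; in particular, a scalar $L$ rescales $Q$ arbitrarily. According as $Q$ has a triple root, a double root or three simple roots, we can therefore make it

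$$z_1^3,\qquad 4z_1^2z_2,\qquad\text{or}\qquad 4z_1z_2(z_2-4z_1).$$

The ratio $[X_1:X_2]$ is not constant, so $X_1\neq0$ and we may take $X_1=1$. After a translation and a sign change of $x$, (11) gives $X_2=x$, $x^2$ or $4\cosh^2x$ respectively. There are two cases for $y$.

- **The ratio $[Y_1:Y_2]$ is not constant.** The same normalization applies to $y$, and we obtain I₁, I₂ or I₃.
- **The ratio $[Y_1:Y_2]$ is constant.** By (10) it is a multiple root of $Q$. So $Q$ is one of the first two forms, $Y_1=0$ and $Y_2\ne0$. Choose $y$ so that $Y_2=y$ or $y^2$ respectively. We obtain II₂ or II₃.

The number of constant ratios is invariant under equivalence. If some ratio is not constant, (11) determines $Q$, so the root multiplicities are invariant too. Hence the six classes are distinct.

### Metrics and potentials

It remains to solve (2). In class I the first symbol gives $u=F(s)+G(t)$. Also $h=h_1(s)h_2(t)$, where $(h_1,h_2)$ is $(1,t)$, $(s,t)$ or $(4\sinh s,\sinh t)$. With $\varepsilon=0,0,1$ respectively, (3) separates into

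$$F''+3\frac{h_1'}{h_1}F'+2\varepsilon F=c,\qquad G''+3\frac{h_2'}{h_2}G'+2\varepsilon G=-c .$$

In I₁ and I₂ these are Euler equations. In I₃ the particular solutions $\pm c/2$ cancel in $u$, and the homogeneous equation is $\big((F\sinh^2s)'/\sinh s\big)'=0$, and similarly for $G$.

In class II the first symbol gives $u=xF(y)+G(y)$. The second gives

$$\begin{aligned}
\mathrm{II}_1:&\quad F''=0, && G''=0;\\
\mathrm{II}_2:&\quad 2yF''+3F'=0, && 2yG''+3G'=3F;\\
\mathrm{II}_3:&\quad y^2F''+3yF'=3F, && yG''+3G'=0.
\end{aligned}$$

In every case the general solution is the four-parameter family in the table. This proves (a), (b) and the first sentence of (c).

### The integrals

By Section 2, the integral with symbol $(X,Y)$ is

$$Xp^2+Yq^2-H\beta[g]+\beta[w],$$

where $\beta[u]$ solves (1). For $A$ we have $\beta[u]=2(F-G)$ in class I and $\beta[u]=2\int F\,dy$ in class II. For $B$, integrating (1) gives the following.

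| Class | $\beta[u]$ for $B$ |
|---|---|
| I₁ | $\kappa(s^2-t^2/2)+\lambda(4s^3-3st^2)-\mu s/t^2+\nu s$ |
| I₂ | $2xy\,(-\kappa/s^2+4\lambda xy-\mu/t^2+\nu)$ |
| I₃ | $8\cosh x\cosh y\left(\dfrac{\lambda+\kappa\cosh s}{\sinh^2s}-\dfrac{\nu+\mu\cosh t}{\sinh^2t}\right)$ |
| II₁ | $\kappa(x^2+y^2)+2\lambda y+2\mu x$ |
| II₂ | $2\kappa(3x+y)\sqrt y+\lambda(s^2-t^2/2)+2\mu\sqrt y+\nu s$ |
| II₃ | $2xy\,(-\kappa x/y^3+\lambda xy-\mu/y^2+\nu)$ |

## 5. The Poisson algebra

Take a triple from the table and put it in Liouville form. This multiplies $C$ by a nonzero constant.

A solution $u$ of (3) is determined by the values of $u,u_x,u_y,u_{xy}$ at a point. The solutions form a four-dimensional space, so these values are arbitrary. Lemma 2, applied to all choices of $w$, therefore shows that $\Theta$ is constant.

The dual metric thus has three independent Killing fields $\varphi\,\partial_x+\chi\,\partial_y$. Their equations are

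$$\varphi_x=\chi_y=-\tfrac12(b_x\varphi+b_y\chi),\qquad \varphi_y=\chi_x=:\zeta. \tag{12}$$

Collect a basis of solutions into $\mathbb C^3$-valued functions $\varphi,\chi,\zeta$. Since a Killing field is determined by its 1-jet, $\delta=\det(\varphi,\chi,\zeta)$ does not vanish. By (12), $\zeta_x\equiv-\frac12b_x\zeta$ and $\zeta_y\equiv-\frac12b_y\zeta$ modulo $\varphi,\chi$. Hence $d\delta=-\delta\,db$, and $c=h\delta$ is a nonzero constant.

**The matrix.** Let $\mathcal S$ be the space of triples $(u,\alpha,\beta)$ in which $(u,\alpha)$ solves (1) for the symbol $(1,1)$ and $(u,\beta)$ solves (1) for $(X,Y)$. Its dimension is $4+2=6$. To a constant symmetric bilinear form $M$ on $\mathbb C^3$ assign

$$u=M(\varphi,\chi),\quad \alpha=M(\varphi,\varphi)+M(\chi,\chi),\quad \beta=XM(\varphi,\varphi)+YM(\chi,\chi). \tag{13}$$

By (12), $\alpha_x=2u_y$ and $(\beta-Y\alpha)_x=(hM(\varphi,\varphi))_x=Y'u$. The $y$-derivatives are symmetric. So the triple (13) lies in $\mathcal S$.

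Suppose this triple is zero. Then $M(\varphi,\varphi)=M(\varphi,\chi)=M(\chi,\chi)=0$. One differentiation gives $M(\varphi,\zeta)=M(\chi,\zeta)=0$, and a second gives $M(\zeta,\zeta)=0$. Thus $M=0$, and (13) is an isomorphism between six-dimensional spaces.

Write

$$A=p^2+q^2-H\alpha[g]+\alpha[w],\qquad B=Xp^2+Yq^2-H\beta[g]+\beta[w].$$

For numbers $E,A_0,B_0$, let $M$ be the form corresponding to

$$\big(Eg-w,\ \ A_0+E\alpha[g]-\alpha[w],\ \ B_0+E\beta[g]-\beta[w]\big)\in\mathcal S .$$

Its matrix is an affine function of $(E,A_0,B_0)$.

**Its determinant.** At a point of phase space where $(H,A,B)=(E,A_0,B_0)$, equation (13) gives

$$M(\varphi,\varphi)=p^2,\qquad M(\varphi,\chi)=pq,\qquad M(\chi,\chi)=q^2 .$$

Put $v=\frac12(b_xp+b_yq)$. Differentiating $u=M(\varphi,\chi)$ by (12) gives, at the same point,

$$e_1:=M(\varphi,\zeta)=u_x+qv,\qquad e_2:=M(\chi,\zeta)=u_y+pv .$$

The Gram determinant of $\varphi,\chi,\zeta$ is therefore

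$$\delta^2\det M=\det\begin{pmatrix}p^2&pq&e_1\\ pq&q^2&e_2\\ e_1&e_2&*\end{pmatrix}=-(pe_2-qe_1)^2 .$$

Since $H$ commutes with $A$ and $B$, we may treat it as the constant $E$ in computing $C=A_xB_p-A_pB_x+A_yB_q-A_qB_y$. Using (1) and $u=pq$, we find

$$C=-2(p^2-q^2)(X'p-Y'q)-4h(pu_y-qu_x)=-4h\,(pe_2-qe_1). \tag{14}$$

Hence

$$C^2=-16c^2\det M(H,A,B).$$

Rescaling $M$ gives the formula in (c).

**The cubic part.** Return to the basis $A,B$ of the table. The coefficient of $p^3$ in $C$ is $-2(X_1X_2'-X_2X_1')$. Compare the coefficients of $p^6$ in $C^2=\Phi$ and use (11). This shows that the part of $\Phi$ cubic in $A,B$ is $4Q$ whenever $[X_1:X_2]$ is not constant.

In the remaining class II₁, take $h=1$, $\varphi=(y,1,0)$ and $\chi=(x,0,1)$. Then

$$C^2=-16\det\begin{pmatrix}\kappa&\lambda&\mu\\ \lambda&A&\nu\\ \mu&\nu&B-A\end{pmatrix},$$

where $\kappa,\lambda,\mu,\nu$ are now the coefficients of $Hg-w$. This has no term cubic in $A,B$.

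**Independence and closure.** By (14), $C$ vanishes identically only if $X,Y,g,w$ are all constant. Otherwise $dH\wedge dA\wedge dB\neq0$, because $H$ commutes with $A$ and $B$ while $\{A,B\}\ne0$. Bracketing $C^2=\Phi$ with $A$ and with $B$, and dividing by $2C$, gives the quadratic algebra. The theorem is proved. ∎

**Remark.** The lower-order structure constants are the remaining coefficients of the determinant. For example, in I₁ take the Killing fields $(1,1)$, $(1/t,-1/t)$ and $(2s-t,2s+t)$, and split $\nu$ equally between $F$ and $G$. Then

$$C^2=-1024\det\begin{pmatrix}\frac\nu2+\frac A4&\frac B2&\frac\kappa4\\[2pt] \frac B2&-\mu&\frac\nu4-\frac A8\\[2pt] \frac\kappa4&\frac\nu4-\frac A8&\lambda\end{pmatrix},$$

again with the coefficients of $Hg-w$. This expands to the constants listed for I₁ in [DY].

**Remark.** The new choice of integrals in (b) can be necessary. Take $H=pq$, $A=p^2+q^2$ and $B=(xp-yq)^2+p^2$. Then $X'^2=4(X-1)$ but $Y'^2=4Y$. Comparing the coefficients of $p^6$ and $q^6$ shows that $C^2$ is not a cubic polynomial in $H,A,B$.
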